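\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Bounding the number of rounds before a runner gets lonely}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rifford's Strong Lonely Runner Conjecture states that, among $n$ runners, a static runner becomes lonely before the slowest moving runner has completed a number of rounds that depends only on $n$. It was known for $n\leq 6$. We prove it for $n=7,8,9,11,13$, with at most $n^{4n-8}$ rounds. Next, we show for every $n$ that it is equivalent to the Lonely Runner Conjecture together with a combinatorial condition on the finitely many tight instances, and also to the Lonely Runner Conjecture with starting positions close to the origin. Finally, we prove for every $n$, with no hypothesis, that the gap of loneliness in $N$ rounds either equals the usual gap for large $N$ or falls short of it by an amount of exact order $1/N$.
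\end{abstract}

\section{Introduction}

The Lonely Runner Conjecture goes back to Wills \cite{wills} and Cusick \cite{cusick}, and owes its name to \cite{bggst}. We state it from the point of view of one of the runners, who is therefore static. Let $\|a\|$ be the distance from $a\in\R$ to the nearest integer, and set
\[
\Lambda(x):=\min_{1\leq i\leq m}\|x_i\| \qquad \forall x=(x_1,\ldots,x_m)\in\R^m.
\]

\noindent{\bf Lonely Runner Conjecture for $n$ runners.}
{\em For every $w\in(0,\infty)^{n-1}$, there is $t>0$ such that $\Lambda(tw)\geq 1/n$.}\\

Rifford \cite{rifford} asked how long one may have to wait for such a time. In his notation, which we keep throughout,
\[
d:=n-2,\qquad m:=n-1,\qquad \delta_d:=\frac1{d+2}.
\]
After reordering and rescaling the speeds, we have $w=(1,z)$ with $z\in[1,\infty)^d$, and $t$ then counts the rounds of the slowest moving runner. For $N\in\N^*=\{1,2,\ldots\}$ and $\delta>0$, let
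\[
E_d^N(\delta):=\Bigl\{z\in[1,\infty)^d \,\Big\vert\, \Lambda\bigl(t(1,z)\bigr)<\delta \ \ \forall t\in[0,N]\Bigr\}.
\]
This is the part of $[1,\infty)^d$ left uncovered after $N$ rounds in the covering problem of \cite{rifford}.\\

\noindent{\bf Strong Lonely Runner Conjecture.}
{\em For every $d\geq1$, there is $N\in\N^*$ such that $E_d^N(\delta_d)=\emptyset$.}\\

We write $N_d$ for the least such $N$, and $N_d=\infty$ if there is none. Rifford proved that $N_1=N_2=N_3=1$, which is also contained in earlier work of Chen \cite{chen}, and he showed with a computer that $N_4=2$. He left open whether $N_5$ is finite, and we know of no later result on the finiteness of $N_d$.

The ordinary conjecture has meanwhile advanced a long way (see \cite{ps} for its history). The cases $n=6$ and $n=7$ are due to Bohman, Holzman and Kleitman \cite{bhk} and to Barajas and Serra \cite{bs}. Tao \cite{tao} reduced each case to a finite computation, and Giri and Kravitz \cite{gk} and Malikiosis, Santos and Schymura \cite{mss} made that computation smaller. This led to computer-assisted proofs by Rosenfeld \cite{ros8,ros9} for $n=8,9$, by Trakulthongchai \cite{trak} for $n=9,10$, by Sungkawichai and Trakulthongchai \cite{st} for $n=11,12,13$, and by Allikvere \cite{allikvere} for $n=14,15$. These theorems give a lonely time within one period of an integer vector of speeds, but a period may contain arbitrarily many rounds. Our first result settles five new cases of the strong conjecture.

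\begin{theorem}\label{THM1}
The Strong Lonely Runner Conjecture holds for $7$, $8$, $9$, $11$ and $13$ runners. More precisely,
\[
N_d\leq (d+2)^{4d}\qquad \forall d\in\{5,6,7,9,11\}.
\]
\end{theorem}

Here is the idea of the proof. By Dirichlet's theorem, a bounded multiple of $w=(1,z)$ is close to a primitive integer vector $v$. If the error is not too small, the runners come back near the origin, in bounded time, along a second integer vector independent of $v$. The conjecture for one runner fewer then gives a lonely time with room to spare. If the error is very small, we try to use a lonely time of $v$ itself. This can fail only when $v$ is an equality case of the conjecture, and the next definition says exactly when it does.

\begin{definition}\label{DEFstable}
For $v\in(\N^*)^m$, let $\kappa(v):=\max_{t\in\R}\Lambda(tv)$. We say that $v$ is primitive if $\gcd(v_1,\ldots,v_m)=1$, and tight if it is primitive and $\kappa(v)=1/(m+1)$. An optimal time of $v$ is a number $s\in(0,1)$ with $\Lambda(sv)=\kappa(v)$. For such an $s$, writing $\{\cdot\}$ for the fractional part, we set
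\[
A(s):=\bigl\{i \,\vert\, \{sv_i\}=\kappa(v)\bigr\},\qquad B(s):=\bigl\{i\,\vert\, \{sv_i\}=1-\kappa(v)\bigr\}.
\]
We say that $v$ is stable if for every $\theta\in\R^m$ there is an optimal time $s$ such that
\[
\min_{i\in A(s)}\theta_i\geq\max_{j\in B(s)}\theta_j,
\]
and that it is unstable otherwise.
\end{definition}

Only the order of the $\theta_i$ matters here, so stability is a finite condition. To verify it for all tight vectors in the cases of Theorem \ref{THM1}, we use computer-assisted results of \cite{ygkb,trak,st}, which are stated in Section \ref{SECTHM1}. No new computation is involved.

Our second result shows, in every dimension, that stability is also necessary. It further relates the strong conjecture to the problem with free starting positions studied in \cite{bhs,rifford}.

\begin{theorem}\label{THM2}
For every integer $d\geq1$, the following properties are equivalent:
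\begin{itemize}
\item[(i)] $N_d<\infty$.
\item[(ii)] The Lonely Runner Conjecture holds for $d+2$ runners, and every tight vector in $(\N^*)^{d+1}$ is stable.
\item[(iii)] There is $\epsilon>0$ such that for every $w\in(0,\infty)^{d+1}$ and every $x\in[-\epsilon,\epsilon]^{d+1}$, some $t>0$ satisfies $\Lambda(x+tw)\geq\delta_d$.
\end{itemize}
If these properties hold and the Lonely Runner Conjecture holds for $d+1$ runners, then $N_d\leq(d+2)^{4d}$.
\end{theorem}

With arbitrary starting positions the conjecture already fails for six runners, as shown by Blanco, Criado and Santos \cite{bcs}. By Theorems \ref{THM1} and \ref{THM2} and the results of \cite{rifford}, its local form (iii) is true for $3\leq n\leq 9$ and for $n=11,13$.

Our last result needs no hypothesis. The gap of loneliness and the gap of loneliness in $N$ rounds are
\[
D_m:=\inf_{v\in(\N^*)^m}\kappa(v)\qquad\mbox{and}\qquad \Delta_d^N:=\inf_{z\in[1,\infty)^d}\ \max_{t\in[0,N]}\Lambda\bigl(t(1,z)\bigr).
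\]
Allowing real speeds does not change $D_m$ (see Proposition \ref{PROPmain}). Since $\kappa(1,\ldots,m)=1/(m+1)$, the conjecture for $n$ runners gives $D_m=1/n$. A direct use of Dirichlet's theorem yields $D_{d+1}-\Delta_d^N=O(N^{-1/d})$. We determine the true rate, and show that the uncovered set shrinks to a finite set.

\begin{theorem}\label{THM3}
For every integer $d\geq1$, there are a finite set $\mathcal U_d\subset(1,\infty)^d\cap\Q^d$ and constants $c_d,C_d>0$ such that the following properties hold for every integer $N\geq C_d$:
\begin{itemize}
\item[(i)] $\mathcal U_d\subset\overline{E_d^N(D_{d+1})}\subset\mathcal U_d+[-C_d/N,C_d/N]^d$.
\item[(ii)] If $\mathcal U_d=\emptyset$, then $\Delta_d^N=D_{d+1}$.
\item[(iii)] If $\mathcal U_d\neq\emptyset$, then $c_d/N\leq D_{d+1}-\Delta_d^N\leq C_d/N$.
\end{itemize}
For $d\leq13$, we have $D_{d+1}=\delta_d$ and one can take $C_d=(d+2)^{4d}$.
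\end{theorem}

We have not been able to remove the stability condition from Theorem \ref{THM2}. In particular, for $n=10,12,14,15$ we obtain the strong conjecture only outside arbitrarily small neighbourhoods of a finite, possibly empty, set of points. We know of no unstable tight vector, but unstable vectors do exist (see Remark \ref{REMexample}). We also do not determine any new value of $N_d$, and our bound is probably far from sharp.\\

Section \ref{SECPrelim} contains the estimates that are valid in every dimension. Theorems \ref{THM1}, \ref{THM2} and \ref{THM3} are deduced from them in Sections \ref{SECTHM1}, \ref{SECTHM2} and \ref{SECTHM3}. Two known lemmas are proved in Appendix \ref{APP} in the form in which we use them.

\section{Preliminary results}\label{SECPrelim}

We fix $d\geq1$, with $m=d+1$ and $n=d+2$. We denote by $|x|$ the supremum norm of $x\in\R^m$, and we set $H(v):=v_1+\cdots+v_m$ for $v\in(\N^*)^m$. The function $\Lambda$ is even, $\Z^m$-periodic and $1$-Lipschitz for $|\cdot|$.

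\subsection{Optimal times and extremal vectors}

Let $s$ be an optimal time of an integer vector $v$. Both $A(s)$ and $B(s)$ are non-empty, since otherwise a small change of $s$ would increase $\Lambda(sv)$. This gives the classical relation (see for instance \cite{kravitz})
\begin{equation}\label{EQpair}
s(v_i+v_j)\in\Z\qquad\forall i\in A(s),\ \forall j\in B(s).
\end{equation}
So the optimal times are rational and finite in number. Moreover, $1-s$ is optimal too, with
\begin{equation}\label{EQswap}
A(1-s)=B(s)\quad\mbox{and}\quad B(1-s)=A(s).
\end{equation}
In particular, $v$ has an optimal time in $(0,1/2]$.

The first lemma below comes from \cite[Section 4]{bhk} (see also \cite{gk}). The second is a form of the finite-checking bounds of \cite{gk,mss}.

\begin{lemma}\label{LEMplane}
Let $v\in(\N^*)^m$ and $u\in\Z^m$ be linearly independent. Then there are $x,y\in[-1/2,1/2]$ such that $\Lambda(xv+yu)\geq D_{m-1}$.
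\end{lemma}

\begin{lemma}\label{LEMheight}
Every primitive $v\in(\N^*)^m$ satisfies $\kappa(v)\geq D_{m-1}-\frac12H(v)^{-1/d}$.
\end{lemma}

We call $v\in(\N^*)^m$ extremal if it is primitive and $\kappa(v)=D_m$. When the conjecture holds for $n$ runners, the extremal vectors are the tight ones.

\begin{lemma}\label{LEMextremal}
We have $0<D_m<D_{m-1}\leq1/2$. The set of extremal vectors is finite and non-empty, and each of them has distinct coordinates.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMextremal}]
The infimum $D_1=1/2$ is attained. Suppose by induction that $D_{m-1}=\kappa(v')$ for some $v'\in(\N^*)^{m-1}$. Let $b$ be a common denominator of the optimal times of $v'$, and let $v:=(v',b)$. Then $\Lambda(tv)$ vanishes at those times and is less than $D_{m-1}$ at every other $t\in[0,1]$. Hence $D_m\leq\kappa(v)<D_{m-1}$.

By Lemma \ref{LEMheight}, only finitely many primitive vectors satisfy $\kappa\leq(D_m+D_{m-1})/2$. So $D_m$ is attained, by finitely many primitive vectors, and in particular it is positive. Finally, a vector with two equal coordinates satisfies $\kappa\geq D_{m-1}$, so it is not extremal.
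\end{proof}

\subsection{Two returns near the origin}

The next result says that the runners reach a distance close to $D_{m-1}$ in a time inversely proportional to the error in Dirichlet's approximation.

\begin{proposition}\label{PROPreturn}
Let $Q\geq2$ be an integer and let $w\in\{1\}\times[1,\infty)^d$. There is a primitive $v\in(\N^*)^m$ such that
\begin{equation}\label{EQdirichlet}
v_1=\min_i v_i\leq Q^d\quad\mbox{and}\quad\rho:=|v_1w-v|<\frac1Q.
\end{equation}
If $\rho>0$, then there is $t\in[0,2Q^{d-1}/\rho]$ such that $\Lambda(tw)\geq D_{m-1}-1/Q$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{PROPreturn}]
Dirichlet's theorem gives $v\in\Z^m$ with $1\leq v_1\leq Q^d$ and $|v_1w-v|<1/Q$. Since $w_i\geq1$, we have $v_i\geq v_1$ for all $i$. Dividing $v$ by the greatest common divisor of its coordinates preserves these properties, so we get (\ref{EQdirichlet}).

Assume that $\rho>0$ and set $K:=\lceil1/(Q\rho)\rceil$. Since $Q\rho<1$, we have $K\leq2/(Q\rho)$. Divide $[0,1)^d$ into $Q^d$ half-open cubes of side $1/Q$. One of them contains the point $(\{jw_2\},\ldots,\{jw_m\})$ for at least $K+1$ integers $j\in[0,KQ^d]$. Subtracting the least of these integers from the others, we obtain $K$ distinct vectors $u\in\Z^m$ such that
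\[
1\leq u_1\leq KQ^d\quad\mbox{and}\quad|u_1w-u|<\frac1Q.
\]
If such a $u$ is parallel to $v$, then $u=kv$ with $k\in\N^*$, because $v$ is primitive. In that case $k\rho=|u_1w-u|<1/Q$, so $k\leq K-1$. Hence at least one of the $K$ vectors $u$ is independent of $v$.

Let $x,y$ be given by Lemma \ref{LEMplane} for this $u$. Then
\[
\bigl|(xv_1+yu_1)w-(xv+yu)\bigr|\leq\frac\rho2+\frac1{2Q}\leq\frac1Q.
\]
So $t:=|xv_1+yu_1|$ satisfies $\Lambda(tw)\geq D_{m-1}-1/Q$ and $t\leq(K+1)Q^d/2\leq KQ^d\leq2Q^{d-1}/\rho$.
\end{proof}

\subsection{Perturbations of extremal vectors}

We now show that a stable extremal vector tolerates small changes of the speeds and of the starting positions, whereas an unstable one tolerates neither.

\begin{proposition}\label{PROPstable}
Let $v$ be a stable extremal vector. There is $r(v)>0$ such that the following properties hold for every $e\in\R^m$ with $|e|\leq r(v)$:
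\begin{itemize}
\item[(i)] There is $t\in(0,2)$ such that $\Lambda(t(v+e))\geq D_m$.
\item[(ii)] There is $t>0$ such that $\Lambda(e+tv)\geq D_m$.
\end{itemize}
If $D_m=1/n$, one can take $r(v)=1/(2nH(v))$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{PROPstable}]
Let $|e|\leq r\leq1/2$, and set $\theta_i:=e_i/v_i$. Let $s$ be an optimal time given by stability for this $\theta$. Choose $a\in A(s)$ minimizing $\theta_a$ and set $\sigma:=\theta_a$, so that $|\sigma|\leq r/v_a\leq1/2$. The vector $\xi:=e-\sigma v$ has coordinates $\xi_i=v_i(\theta_i-\sigma)$. Therefore
\begin{equation}\label{EQsigns}
\xi_i\geq0\quad\forall i\in A(s)\qquad\mbox{and}\qquad\xi_j\leq0\quad\forall j\in B(s).
\end{equation}
We also have $\xi_a=0$ and $|\xi_i|\leq r(v_a+v_i)/v_a$ for $i\neq a$, so $|\xi|\leq rH(v)/v_a$.

The numbers $\{sv_i\}-D_m$ and $1-D_m-\{sv_i\}$, for $i=1,\ldots,m$, are non-negative. They are not all zero, since $D_m<1/2$. Let $\mu(s)$ be the least non-zero one. As there are finitely many optimal times, we can choose $r$, depending only on $v$, so that
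\begin{equation}\label{EQmu}
\frac{2rH(v)}{v_a}\leq\mu(s).
\end{equation}
If $D_m=1/n$, then $sv_a\in1/n+\Z$, so all the above numbers are multiples of $1/(nv_a)$. In that case $r=1/(2nH(v))$ satisfies (\ref{EQmu}).

By (\ref{EQsigns}) and (\ref{EQmu}), each $\{sv_i\}+\lambda\xi_i$ stays in $[D_m,1-D_m]$ for $\lambda\in[0,2]$. That is,
\[
\Lambda(sv+\lambda\xi)\geq D_m\qquad\forall\lambda\in[0,2].
\]
For (i), take $t:=s/(1+\sigma)\in(0,2)$, which gives $t(v+e)=sv+t\xi$. For (ii), take $t:=s-\sigma+1>0$, which gives $e+tv\equiv sv+\xi$ modulo $\Z^m$.
\end{proof}

\begin{proposition}\label{PROPunstable}
Let $v$ be an unstable extremal vector with $v_1=\min_iv_i$. There are $u\in\R^m$ and $c,\epsilon_0>0$ such that the following properties hold:
\begin{itemize}
\item[(i)] $\Lambda(\epsilon u+tv)\leq D_m-c\epsilon$ for all $\epsilon\in[0,\epsilon_0]$ and $t\in\R$.
\item[(ii)] For all $N\in\N^*$ and $\epsilon\in(0,\epsilon_0/N]$, the vector $w^\epsilon:=(v+\epsilon u)/v_1$ lies in $\{1\}\times[1,\infty)^d$ and satisfies
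\[
\max_{t\in[0,N]}\Lambda(tw^\epsilon)\leq D_m-\frac{cD_m}{2v_1}\,\epsilon.
\]
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{PROPunstable}]
Since $v$ is unstable and has finitely many optimal times, there are $\theta\in\R^m$ and $c>0$ such that every optimal time $s$ admits $i\in A(s)$ and $j\in B(s)$ with $\theta_j-\theta_i\geq2c$. Adding a constant to all coordinates of $\theta$, we may assume that $\theta_1=0$. We set $u:=(\theta_1v_1,\ldots,\theta_mv_m)$.

Let $s,i,j$ be as above. Since $0<D_m<1/2$, there is $\tau_0>0$ such that, for $t=s+\tau$ with $|\tau|<\tau_0$ and for $\epsilon\geq0$ small enough,
\[
\|\epsilon u_i+tv_i\|=D_m+v_i(\tau+\epsilon\theta_i)\quad\mbox{and}\quad\|\epsilon u_j+tv_j\|=D_m-v_j(\tau+\epsilon\theta_j).
\]
We have $\tau+\epsilon\theta_i\leq-c\epsilon$ or $\tau+\epsilon\theta_j\geq c\epsilon$, so one of these two distances is at most $D_m-c\epsilon$. This proves the inequality of (i) on a fixed open neighbourhood of the optimal times. On the rest of $[0,1]$, compactness gives $\Lambda(tv)\leq D_m-\beta$ for some $\beta>0$, and the inequality holds there for $\epsilon\leq\beta/(|u|+c)$. By periodicity, (i) holds for some $\epsilon_0>0$. We may also assume that $\epsilon_0|u|\leq1$ and $c\epsilon_0\leq1$.

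We have $u_1=0$, and $v_i\geq v_1+1$ for $i\geq2$ by Lemma \ref{LEMextremal}. So $w^\epsilon\in\{1\}\times[1,\infty)^d$. For $t\in[D_m/2,N]$, we apply (i) with $t\epsilon/v_1\leq\epsilon_0$ in place of $\epsilon$ and obtain
\[
\Lambda(tw^\epsilon)\leq D_m-\frac{ct\epsilon}{v_1}\leq D_m-\frac{cD_m}{2v_1}\,\epsilon.
\]
For $t\in[0,D_m/2]$, the first coordinate gives $\Lambda(tw^\epsilon)\leq D_m/2$, which is enough because $c\epsilon\leq1$.
\end{proof}

\begin{remark}\label{REMexample}
The vector $v=(1,2,3,4,5,7)$ has $\kappa(v)=1/6$, and its optimal times are $1/6$ and $5/6$. The set $A(1/6)$ corresponds to the speeds $1$ and $7$, and $B(1/6)$ to the speed $5$. The choice $\theta=v$ shows that $v$ is unstable. It has just one coordinate too many to be tight.
\end{remark}

\subsection{The main estimate}

By Lemma \ref{LEMextremal}, we can define an integer $Q\geq2$ by
\[
Q:=\left\lceil\frac1{D_{m-1}-D_m}\right\rceil,\quad\mbox{so that}\quad D_{m-1}-\frac1Q\geq D_m.
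\]

\begin{lemma}\label{LEMr}
There is $r\in(0,1/(2Q)]$ such that $\kappa(v)\geq D_m+r$ for every primitive non-extremal $v$, and such that Proposition \ref{PROPstable} holds with $r(v)=r$ for every stable extremal $v$. If the Lonely Runner Conjecture holds for $n-1$ and $n$ runners, then $Q=mn$ and one can take $r=1/(2nQ^d)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMr}]
If $v$ is primitive and $H(v)\geq Q^d$, then Lemma \ref{LEMheight} gives $\kappa(v)\geq D_m+1/(2Q)$. Only finitely many primitive vectors remain, so $r$ exists.

Assume now that $D_{m-1}=1/m$ and $D_m=1/n$, so that $Q=mn$. Let $v$ be primitive with $H(v)<Q^d$. By (\ref{EQpair}), $\kappa(v)$ is a fraction with denominator at most $2H(v)$. Hence $\kappa(v)-1/n\geq1/(2nH(v))$ if $v$ is not extremal. If $v$ is extremal and stable, then $r(v)=1/(2nH(v))$ is allowed in Proposition \ref{PROPstable}. In both cases we conclude from $H(v)<Q^d$.
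\end{proof}

\begin{proposition}\label{PROPmain}
There is an integer $C_d\geq1$ such that every $w\in\{1\}\times[1,\infty)^d$ satisfies one of the following properties:
\begin{itemize}
\item[(i)] There is $t\in[0,C_d]$ such that $\Lambda(tw)\geq D_m$.
\item[(ii)] There is an unstable extremal vector $v$ with $v_1=\min_iv_i\leq C_d$ and $\rho:=|v_1w-v|>0$, and there is $t\in[0,C_d/\rho]$ such that $\Lambda(tw)\geq D_m$.
\end{itemize}
If the Lonely Runner Conjecture holds for $n-1$ and $n$ runners, one can take $C_d=n^{4d}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{PROPmain}]
Let $r$ be given by Lemma \ref{LEMr}, and let $C_d$ be any integer with $C_d\geq2Q^{d-1}/r$. Note that $C_d\geq4Q^d$. Let $v$ and $\rho$ be given by Proposition \ref{PROPreturn}. There are four cases.\\

\noindent Case 1: $\rho>r$.\\
Proposition \ref{PROPreturn} gives (i), because $2Q^{d-1}/\rho\leq C_d$.\\

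\noindent Case 2: $\rho=0$, or $\rho\leq r$ and $v$ is not extremal.\\
Let $s\leq1/2$ be an optimal time of $v$. Then $t:=sv_1\leq C_d$ satisfies $\Lambda(tw)\geq\kappa(v)-\rho/2\geq D_m$, so (i) holds.\\

\noindent Case 3: $0<\rho\leq r$ and $v$ is extremal and stable.\\
Proposition \ref{PROPstable} (i), with $e=v_1w-v$, gives $t'\in(0,2)$ such that $\Lambda(t'v_1w)\geq D_m$. Since $t'v_1\leq2Q^d$, (i) holds.\\

\noindent Case 4: $0<\rho\leq r$ and $v$ is extremal and unstable.\\
Proposition \ref{PROPreturn} gives (ii).\\

Finally, if $Q=mn$ and $r=1/(2nQ^d)$, then $2Q^{d-1}/r=4m^{2d-1}n^{2d}\leq n^{4d}$, because $4m\leq n^2$.
\end{proof}

\section{Proof of Theorem \ref{THM1}}\label{SECTHM1}

The Lonely Runner Conjecture holds for $n\leq13$ (see \cite{bhk,bs,ros8,trak,st}). In the cases under study we therefore have $D_{m-1}=1/m$ and $D_m=1/n$. By Proposition \ref{PROPmain}, it suffices to show that every tight vector is stable. We use the following test, in which $\varphi$ is Euler's function.

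\begin{lemma}\label{LEMtest}
Let $v\in(\N^*)^m$ be a tight vector with no coordinate divisible by $n$. Then $v$ is stable in each of the following situations:
\begin{itemize}
\item[(i)] For some $k\in\{1,\ldots,n-1\}$ prime to $n$, at most two indices $i$ satisfy $kv_i\equiv\pm1\pmod n$.
\item[(ii)] Fewer than $3\varphi(n)/2$ coordinates of $v$ are prime to $n$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMtest}]
In situation (i), no $kv_i$ is divisible by $n$, so $s:=k/n$ is an optimal time. The sets $A(s)$ and $B(s)$ are disjoint and non-empty, and they have at most two elements in total. So $A(s)=\{i\}$ and $B(s)=\{j\}$ for some $i,j$. Given $\theta\in\R^m$, the inequality of Definition \ref{DEFstable} holds at $s$ if $\theta_i\geq\theta_j$. Otherwise it holds at $1-s$, by (\ref{EQswap}).

In situation (ii), let $k$ run through the $\varphi(n)/2$ integers of $[1,n/2)$ that are prime to $n$. The sets $\{i\,\vert\, kv_i\equiv\pm1\pmod n\}$ are pairwise disjoint and consist of indices $i$ with $v_i$ prime to $n$. One of them has at most two elements, so (i) applies.
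\end{proof}

\subsection{Cases $d=5$ and $d=6$}

Yi, Gill, Kim and Bu \cite[Theorem 14.11 and Supplements A--C]{ygkb} proved the following classification, which they report was first announced by Marshall. Up to the order of the coordinates, the only tight vector with six coordinates is $(1,2,3,4,5,6)$, and the tight vectors with seven coordinates are
\[
(1,2,3,4,5,6,7),\qquad(1,2,3,4,5,7,12),\qquad(1,4,5,6,7,11,13).
\]
In each of these four vectors no coordinate is divisible by $n$, and the only coordinates congruent to $\pm1$ modulo $n$ are $1$ and $n-1$. So they are stable, by Lemma \ref{LEMtest} (i) with $k=1$.

\subsection{Cases $d=7$, $d=9$ and $d=11$}

Here we need no classification. We apply to tight vectors the argument on prime divisors that Rosenfeld \cite{ros8} devised for counterexamples. Following \cite{trak,st}, given a prime $p$ and $\ell\in\N^*$, we say that a vector $v\in(\N^*)^m$ with $p\nmid v_1\cdots v_m$ is $(\ell,p)$-proper if one of the following conditions holds:
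\begin{itemize}
\item[(P1)] Some prime factor of $\ell$ divides at least $m-1$ coordinates of $v$.
\item[(P2)] There is $j\in\Z$ such that $\Lambda\bigl(jv/(\ell p)\bigr)\geq1/n$.
\end{itemize}

\begin{proposition}[\cite{trak,st}]\label{PROPsieve}
For each $m\in\{8,9,10,12\}$, there is a finite set $P_m$ of primes larger than $n$ such that
\[
\prod_{p\in P_m}p\geq\left(\frac1m\binom n2^{m-1}\right)^m,
\]
and such that, for every $p\in P_m$, every $v\in(\N^*)^m$ with $p\nmid v_1\cdots v_m$ is $(n,p)$-proper or $(8,p)$-proper.
\end{proposition}

For $m=8,9$, this is the computation reported in \cite[Section 5]{trak}, where all such vectors are found to be $(n,p)$-proper. For $m=10,12$, it is what is established in \cite[Sections 4--6]{st}. The computation there shows that a vector which is not $(8,p)$-proper agrees modulo $p$ with $(1,\ldots,m)$, up to order, signs and a common factor. A polynomial argument then shows that such a vector is $(n,p)$-proper.

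\begin{lemma}\label{LEMnomultiple}
If $m\in\{8,9,10,12\}$, then no tight vector $v\in(\N^*)^m$ has a coordinate divisible by $n$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LEMnomultiple}]
Lemma \ref{LEMheight} gives $1/n\geq1/m-\frac12H(v)^{-1/d}$, that is, $H(v)\leq\binom n2^{m-1}$. The coordinates of $v$ are distinct, so the inequality of arithmetic and geometric means is strict and yields
\[
v_1\cdots v_m<\left(\frac{H(v)}m\right)^m\leq\prod_{p\in P_m}p.
\]
Hence some $p\in P_m$ divides no coordinate of $v$, and $v$ is $(\ell,p)$-proper for some $\ell\in\{8,n\}$.

Suppose that (P1) holds. Since $v$ is primitive, some prime $g$ divides all coordinates but exactly one, say $v_i$. Choose $t$ such that $\|tv_k\|\geq D_{m-1}=1/m$ for all $k\neq i$. These inequalities persist at the times $t+h/g$ with $h\in\Z$, while $(t+h/g)v_i$ runs through $g$ equally spaced points of $\R/\Z$. One of these points is at distance at least $1/4$ from $0$. Thus $\kappa(v)\geq1/m$, a contradiction.

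So (P2) holds, and $s:=\{j/(\ell p)\}$ is an optimal time. For $i\in A(s)$, we have
\begin{equation}\label{EQwitness}
\frac{jv_i}{\ell p}\in\frac1n+\Z.
\end{equation}
It follows that $p$ divides $njv_i$. Since $p>n$ and $p\nmid v_i$, we get $p\mid j$, so $s\in\frac1\ell\Z$. Then (\ref{EQwitness}) shows that $n$ divides $\ell$, which forces $\ell=n$ because $n>8$. Thus $s\in\frac1n\Z$ and $\Lambda(sv)>0$, so no coordinate of $v$ is divisible by $n$.
\end{proof}

For $n=9,11,13$, the number $3\varphi(n)/2$ equals $9,15,18$, while $m$ equals $8,10,12$. By Lemma \ref{LEMnomultiple} and Lemma \ref{LEMtest} (ii), every tight vector is stable in these three cases. This completes the proof of Theorem \ref{THM1}.

\begin{remark}
For $n=10$, the same lemmas show that $N_8\leq10^{32}$ unless some tight vector has at least six of its nine coordinates prime to $10$.
\end{remark}

\section{Proof of Theorem \ref{THM2}}\label{SECTHM2}

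Each of the three properties implies the Lonely Runner Conjecture for $n$ runners (in (iii), take $x=0$). So we may assume that $D_m=\delta_d$, and the extremal vectors are then the tight ones.

Suppose that (ii) fails. Then there is an unstable tight vector, and we may put its least coordinate first. Proposition \ref{PROPunstable} (ii) shows that $E_d^N(\delta_d)\neq\emptyset$ for every $N$, so (i) fails. Proposition \ref{PROPunstable} (i) shows that (iii) fails as well.

Suppose now that (ii) holds. Then the second alternative of Proposition \ref{PROPmain} never occurs, so $N_d\leq C_d$. This proves (i) and the last assertion of the theorem.

It remains to deduce (iii) from (ii). We take $\epsilon=r$, where $r$ is given by Lemma \ref{LEMr}. Let $w\in(0,\infty)^m$ and $|x|\leq r$. If $w$ is proportional to a tight vector, we apply Proposition \ref{PROPstable} (ii). In the other cases, since $\Lambda$ is $1$-Lipschitz, it suffices to find $t>0$ with $\Lambda(tw)\geq D_m+r$. If $w$ is proportional to a primitive vector that is not tight, such a $t$ exists by Lemma \ref{LEMr}. If $w$ is proportional to no integer vector, we normalize it so that $w\in\{1\}\times[1,\infty)^d$ and apply Proposition \ref{PROPreturn} with $2Q$ in place of $Q$. Necessarily $\rho>0$, so we obtain $t\geq0$ such that
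\[
\Lambda(tw)\geq D_{m-1}-\frac1{2Q}\geq D_m+\frac1{2Q}\geq D_m+r.
\]
This $t$ is positive because $\Lambda(0)=0$, and the proof is complete.

\section{Proof of Theorem \ref{THM3}}\label{SECTHM3}

Let $C_d$ be given by Proposition \ref{PROPmain}, and let $\mathcal U_d$ be the set of points $(v_2/v_1,\ldots,v_m/v_1)$, where $v$ is an unstable extremal vector with $v_1=\min_iv_i$. By Lemma \ref{LEMextremal}, this is a finite subset of $(1,\infty)^d\cap\Q^d$. We fix an integer $N\geq C_d$.

Let $z\in E_d^N(D_m)$ and $w:=(1,z)$. The first alternative of Proposition \ref{PROPmain} is excluded, so the second holds, and it must hold with $C_d/\rho>N$. Hence
\[
\left|w-\frac v{v_1}\right|\leq\rho<\frac{C_d}N.
\]
This proves the second inclusion of (i), since its right-hand side is closed. In particular, $E_d^N(D_m)$ is empty when $\mathcal U_d$ is. As $\Delta_d^N\leq D_m$ always holds, we get (ii).

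With the same $z$, $w$ and $v$, let $s\leq1/2$ be an optimal time of $v$. Then $t:=sv_1\leq N$ satisfies
\[
\Lambda(tw)\geq D_m-\frac\rho2\geq D_m-\frac{C_d}N.
\]
For $z\notin E_d^N(D_m)$, the value $D_m$ is reached within $N$ rounds by definition. This proves the upper bound in (iii).

Conversely, let $v$ be the vector associated with a point of $\mathcal U_d$, and write $w^\epsilon=(1,z^\epsilon)$ in Proposition \ref{PROPunstable} (ii). Then $z^\epsilon\in E_d^N(D_m)$ for every $\epsilon\in(0,\epsilon_0/N]$. Letting $\epsilon$ tend to $0$ gives the first inclusion of (i). Taking $\epsilon=\epsilon_0/N$ gives the lower bound in (iii), with $c_d:=c\epsilon_0D_m/(2v_1)$.

Finally, for $d\leq13$ the Lonely Runner Conjecture holds for $d+1$ and $d+2$ runners, by \cite{allikvere} and the earlier works cited in the introduction. So $D_m=\delta_d$, and Proposition \ref{PROPmain} allows $C_d=(d+2)^{4d}$.

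\appendix

\section{Proofs of auxiliary results}\label{APP}

\begin{proof}[Proof of Lemma \ref{LEMplane}]
The ratios $u_k/v_k$ are not all equal. Choose $i,j$ such that $u_i/v_i<u_j/v_j$ and no ratio lies strictly between these two. The mediant $(u_i+u_j)/(v_i+v_j)$ does lie strictly between them, so the integer vector
\[
b:=(v_i+v_j)u-(u_i+u_j)v
\]
has no zero coordinate. Moreover $b_i+b_j=0$. Applying the definition of $D_{m-1}$ to $(|b_k|)_{k\neq j}$, we find $s\in\R$ with $\Lambda(sb)\geq D_{m-1}$. Write $sb=xv+yu$. Since $u,v\in\Z^m$, we may change $x$ and $y$ by integers so that they lie in $[-1/2,1/2]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LEMheight}]
Let $\pi$ be the orthogonal projection onto the $d$-dimensional space $v^\perp$, and let $|v|_2$ be the Euclidean norm of $v$. Since $v$ is primitive, $\pi(\Z^m)$ is a lattice of covolume $1/|v|_2$. Set $\lambda:=H(v)^{-1/d}$. Summing the projections of one facet from each opposite pair, we see that the compact symmetric convex set $\pi([-\lambda,\lambda]^m)$ has volume
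\[
(2\lambda)^d\sum_{i=1}^m\frac{v_i}{|v|_2}=\frac{2^d}{|v|_2}.
\]
By Minkowski's theorem, it contains a non-zero point of $\pi(\Z^m)$. So there are $u\in\Z^m$, independent of $v$, and $\tau\in\R$ such that $|u-\tau v|\leq\lambda$. With $x,y$ given by Lemma \ref{LEMplane}, we obtain
\[
\kappa(v)\geq\Lambda\bigl((x+y\tau)v\bigr)\geq\Lambda(xv+yu)-\frac\lambda2\geq D_{m-1}-\frac\lambda2.\qedhere
\]
\end{proof}

\end{document}
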